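\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemme}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\drift}{{\vec\Delta}}
\newcommand{\ve}{{\vec e}}
\newcommand{\eu}{{\underline e}}
\newcommand{\eo}{{\overline e}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\LARGE\textbf{The speed of random walks\\ in Dirichlet environment}}
\vspace{.8cm}

{\small
\paragraph{Abstract}
We compute the speed of the random walk in i.i.d.\ Dirichlet environment on $\Z^d$, in every dimension and for all weights $(\alpha_\ve)$. It equals $\sum\alpha_\ve\,\ve\,/\,(\sum\alpha_\ve-1+g)$, where $g$ is the annealed expected number of visits to the starting point. This completes the theorem of~\cite{To15}, which gave the direction of the walk. The proof yields an explicit expression for the invariant measure viewed from the particle. In dimension $d\ge3$ we deduce that the speed is continuous in the weights, and we obtain its linear response to a small drift. For any non-zero drift, we also identify the limit of the position divided by the number of visited sites. This limit is non-zero even when the speed vanishes.
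\par}

\section{Introduction}

\paragraph{Presentation of the model.}
Fix $d\ge1$ and positive weights $\alpha_\ve$ indexed by $\V=\{\pm\ve_1,\ldots,\pm\ve_d\}$. Set
\[\Sigma=\sum_{\ve\in\V}\alpha_\ve,\qquad \drift=\frac1\Sigma\sum_{\ve\in\V}\alpha_\ve\,\ve .\]
An oriented edge $e=(\eu,\eo)$ of $\Z^d$ receives the weight $\alpha_e=\alpha_{\eo-\eu}$. Under $\bP=\bP^{(\alpha)}$, the vectors $(\omega_e)_{\eu=y}$, $y\in\Z^d$, are independent, with Dirichlet law of parameters $(\alpha_e)_{\eu=y}$. We write $P^\omega_x$ for the law of the Markov chain $(X_n)$ started at $x$ with transition probabilities $\omega$, and $P_x=\bE P_x^\omega$ for the annealed law.

The annealed walk is the oriented-edge reinforced random walk. A path that crosses each edge $e$ exactly $n_e$ times, and leaves each site $y$ exactly $n_y$ times, has probability
\begin{equation}\label{eq:path}
\prod_e(\alpha_e)_{n_e}\Big/\prod_y(\Sigma)_{n_y},\qquad\text{where }(a)_n=a(a+1)\cdots(a+n-1).
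\end{equation}

Let $G(x,y)=\sum_{n\geq0} P_x^\omega(X_n=y)$ be the quenched Green function, and $G_\Lambda$ that of the walk killed at the exit time $T_\Lambda$ of a set $\Lambda$. Let $H_x$ be the hitting time of $x$. Our main quantity is
\[g=\bE[G(0,0)]=\sum_{n\ge0}P_0(X_n=0)\in(1,\infty].\]
It is the sum of the products~\eqref{eq:path} over all closed paths from the origin.

\paragraph{Context}
We shall use the following three results; \cite{SaTo17} is a survey of the model.
\begin{itemize}
\item[(A)] $X_n/n$ converges $P_0$-a.s.\ to a deterministic vector $v$, the \emph{speed}. This follows from~\cite{SzZe99,Ze02} and the 0-1 laws of~\cite{ZeMe01,Bo13}, or from~\cite{So75} when $d=1$.
\item[(B)] Let $\kappa=2\Sigma-\max_i(\alpha_{\ve_i}+\alpha_{-\ve_i})$. If $0<s<\kappa$, then $\bE[G_\Lambda(x,x)^s]<\infty$ for every finite $\Lambda$. If $\kappa\le1$, then $g=\infty$ and $v=0$. See~\cite{To09}.
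\item[(C)] If $\drift\ne0$, then $X_n/\|X_n\|\to\drift/\|\drift\|$ a.s. If $\alpha_{\ve_1}>\alpha_{-\ve_1}$, then $X_n\cdot\ve_1\to+\infty$ a.s.\ and $P_0(\forall n,\ X_n\cdot\ve_1\ge0)=1-\alpha_{-\ve_1}/\alpha_{\ve_1}$. These are results of Tournier~\cite{To15}, who built on~\cite{SaTo11}.
\end{itemize}

By (C), $v$ is a multiple of $\drift$. To our knowledge the factor was known only in dimension one~\cite{So75}. In higher dimension, Enriquez and Sabot~\cite{EnSa06} obtained bounds on $v$ and an expansion for large weights. For $d\ge3$, Sabot~\cite{Sa11,Sa13} proved that $G(0,0)$ has moments of all orders below $\kappa$. He also proved that, when $\kappa>1$, the environment viewed from the particle has an absolutely continuous invariant measure, and that $v\neq0$ if moreover $\drift\ne0$. That measure is obtained by compactness.

For uniformly elliptic i.i.d.\ environments in $d\geq2$, directional transience is now known to imply non-zero speed~\cite{Op26}. That theorem does not give the value of the speed, and Dirichlet environments are not uniformly elliptic.

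\subsection{Speed and invariant measure}

\begin{thm}\label{thm:speed}
For every $d\ge1$ and all positive weights,
\begin{equation}\label{eq:speed}
v=\frac{\sum_{\ve\in\V}\alpha_\ve\,\ve}{\Sigma-1+g},
\end{equation}
where the right-hand side is $0$ if $g=\infty$. In particular, $v\ne0$ if and only if $\drift\ne0$ and $g<\infty$.
\end{thm}

When $g<\infty$, this follows from a formula for the whole invariant measure. Let $\omega^{e,t}$ be the environment obtained by multiplying $\omega_e$ by $\exp(t)$ and renormalizing the transition probabilities at $\eu$. Set
\[\partial_eF(\omega)=\frac{d}{dt}F(\omega^{e,t})\Big|_{t=0}.\]
A \emph{test function} is a $C^1$ function of the transition probabilities at finitely many sites, defined on the closed simplices. Let $\tau_x$ be the shift of the environment by $x$.

\begin{thm}\label{thm:measure}
Assume $g<\infty$. There is a probability measure $\bQ\ll\bP$ such that, for every test function $F$,
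\begin{equation}\label{eq:Q}
\int F\,d\bQ=\frac1{\Sigma-1+g}\,\bE\Big[\big(\Sigma-1+G(0,0)\big)F+\sum_eG(\eo,0)\,\partial_eF\Big].
\end{equation}
This measure is invariant for the Markov chain $(\tau_{X_n}\omega)_{n\geq0}$.
\end{thm}

\paragraph{Remarks.}
\begin{itemize}
\item Formula~\eqref{eq:speed} explains the collinearity of $v$ and $\drift$, which~\cite{To15} describes as surprising. The mean flow of $\bQ$ through an edge is proportional to the weight of that edge plus a contribution from closed paths, and closed paths carry no displacement; see~\eqref{eq:flow}.
\item Since $g>1$, disorder always slows the walk down: $\|v\|<\|\drift\|$ when $\drift\ne0$. Keeping finitely many closed paths in $g$ gives upper bounds on $\|v\|$ that are computable from~\eqref{eq:path}. These bounds decrease to the exact value.
\item If $d=1$ and $v>0$, then $g=1/v$. Formula~\eqref{eq:speed} then returns Solomon's value $v=(\alpha_{\ve_1}-\alpha_{-\ve_1}-1)/(\Sigma-1)$.
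\item By Kozlov's theorem~\cite{Ko85}, $\bQ$ is equivalent to $\bP$ and is the only absolutely continuous invariant probability measure. For $d\geq3$ it is therefore the measure of~\cite{Sa13}.
\end{itemize}

\subsection{Linear response}

Call the weights \emph{symmetric} if $\drift=0$.

\begin{thm}\label{thm:response}
Let $d\ge3$. The function $\alpha\mapsto g(\alpha)$ is finite and continuous on $\{\kappa>1\}$, and $\alpha\mapsto v(\alpha)$ is continuous on $(0,\infty)^\V$. If $\alpha^0$ is symmetric, then as $\alpha\to\alpha^0$,
\[v(\alpha)=\mu(\alpha^0)\sum_{\ve\in\V}(\alpha_\ve-\alpha^0_\ve)\,\ve+o(\|\alpha-\alpha^0\|),\qquad
\mu(\alpha^0)=\frac1{\Sigma(\alpha^0)-1+g(\alpha^0)}.\]
The mobility $\mu(\alpha^0)$ is positive if and only if $\kappa(\alpha^0)>1$.
\end{thm}

\paragraph{Remarks.}
\begin{itemize}
\item No assumption of weak disorder is made. The mobility is a scalar even when $\alpha^0$ is anisotropic.
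\item Finiteness of $g$ is due to~\cite{Sa11}. The new point is that returns from far away contribute little to $g$, uniformly in the weights.
\item We do not determine for which weights $g$ is finite when $d=2$. Since $g$ is lower semicontinuous, Theorem~\ref{thm:speed} shows that the mobility vanishes at any symmetric weights for which the planar walk is recurrent.
\end{itemize}

\subsection{Displacement per visited site}

The last formula holds in the zero-speed regime as well. Let $R_n=\#\{X_0,\ldots,X_n\}$.

\begin{thm}\label{thm:range}
Let $d\ge1$ and $\drift\ne0$. Then $c_\alpha=\sum_{\ve\in\V}\alpha_\ve\,P_\ve(H_0=\infty)$ is positive, and
\[\frac{X_n}{R_n}\longrightarrow\frac1{c_\alpha}\sum_{\ve\in\V}\alpha_\ve\,\ve\qquad P_0\text{-a.s.}\]
\end{thm}

\section{Proof of Theorems~\ref{thm:speed} and~\ref{thm:measure}: Speed and invariant measure}

\subsection{An identity for the Green function}

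Integration by parts for the Dirichlet law was used in~\cite{EnSa06}, one site at a time, to study Kalikow's auxiliary walk. Here we integrate at all sites together, along the gradient of a Green function. The resulting terms cancel everywhere except at the pole and on the boundary.

Let $\Lambda\subset\Z^d$ be finite. In this subsection the environment on $\Lambda$ is Dirichlet with arbitrary positive weights $\beta_e$, and sums over $e$ run over the edges with $\eu\in\Lambda$. For $y\in\Lambda$, put
\[\beta_y=\sum_{\eu=y}\beta_e,\qquad \dv_\Lambda\beta(y)=\beta_y-\sum_{\eo=y,\ \eu\in\Lambda}\beta_e,\qquad \omega h(y)=\sum_{\eu=y}\omega_eh(\eo).\]
A function $F(\omega)$ is \emph{regular} if it is bounded and each map $t\mapsto F(\omega^{e,t})$ is $C^1$, with derivative bounded uniformly in $\omega$. For a function $f$ on $\Z^d$, which may depend on $\omega$, let
\[D_fF=\sum_ef(\eo)\,\partial_eF.\]

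\begin{lemme}\label{lem:ibp}
Let $F$ be regular.

{\rm(a)} Let $x\in\Lambda$ and $f=G_\Lambda(\cdot,x)$, and assume $\bE f(x)<\infty$. Then
\[\bE\Big[F\sum_{y\in\Lambda}\dv_\Lambda\beta(y)f(y)\Big]=\bE\Big[\big(\beta_x-1+G_\Lambda(x,x)\big)F+D_fF\Big].\]

{\rm(b)} Let $x\notin\Lambda$ and $f(y)=P_y^\omega(X_{T_\Lambda}=x)$. Then
\[\bE\Big[F\Big(\sum_{y\in\Lambda}\dv_\Lambda\beta(y)f(y)-\sum_{\eo=x}\beta_e\Big)\Big]=\bE[D_fF].\]

In both cases $|\partial_ef(w)|\le f(w)$ for $w\in\Lambda$. Moreover $D_f[f(w)]$ equals $f(w)(2f(x)-1-f(w))$ in case {\rm(a)}, and $f(w)(1-f(w))$ in case {\rm(b)}.
\end{lemme}

\begin{proof}
On $\Lambda$ we have $f-\omega f=\varphi$, with $\varphi=\delta_x$ in case (a) and $\varphi=0$ in case (b). Outside $\Lambda$, $f$ does not depend on $\omega$. Differentiating this linear system gives
\begin{equation}\label{eq:df}
\partial_ef(w)=G_\Lambda(w,\eu)\,\omega_e\,\big(f(\eo)-\omega f(\eu)\big).
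\end{equation}

To bound this derivative, let $y=\eu$ and decompose the walk at its visits to $y$. This gives
\[f(w)=A+Bf(y),\qquad f(y)=\sum_{\underline{e'}=y}\omega_{e'}a_{e'}\Big/\sum_{\underline{e'}=y}\omega_{e'}b_{e'},\]
where $A,B,a_{e'},b_{e'}$ are non-negative and do not depend on the transition probabilities at $y$. The logarithmic derivative of this ratio is a difference of two numbers in $[0,1]$. Hence $|\partial_ef(w)|\le f(w)$.

By~\eqref{eq:df}, $D_f[f(w)]=\sum_{y\in\Lambda}G_\Lambda(w,y)\big(\omega(f^2)(y)-(\omega f(y))^2\big)$. The stated values follow by substituting $\omega f=f-\varphi$ and using
\[\sum_{y\in\Lambda}G_\Lambda(w,y)(\omega h-h)(y)=E_w^\omega[h(X_{T_\Lambda})]-h(w)\qquad\text{with }h=f^2.\]

We turn to the identities. A change of variables in the Dirichlet density gives
\[\bE[K(\omega^{e,t})]=\bE\big[K(\omega)\exp(-t\beta_e)\,(1-\omega_e+\omega_e\exp(-t))^{-\beta_\eu}\big].\]
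Take $K=Ff(\eo)$ and differentiate at $t=0$. Dominated convergence applies, because $F$ is regular, $f$ is integrable and $|\partial_ef|\le f$. Summing over $e$, we get
\begin{equation}\label{eq:ibp}
\bE\Big[D_fF+F\sum_e\partial_e[f(\eo)]\Big]=\bE\Big[F\sum_e(\beta_\eu\,\omega_e-\beta_e)f(\eo)\Big].
\end{equation}
Decomposing a return to $y\in\Lambda$ according to its last step or its first step, we have
\[\sum_{\eo=y}G_\Lambda(y,\eu)\,\omega_e=G_\Lambda(y,y)-1=\sum_{\eu=y}\omega_e\,G_\Lambda(\eo,y).\]
Together with~\eqref{eq:df}, this gives
\[\sum_e\partial_e[f(\eo)]=\sum_{y\in\Lambda}\big(G_\Lambda(y,y)-1\big)\big(f(y)-\omega f(y)\big)=\sum_{y\in\Lambda}\big(G_\Lambda(y,y)-1\big)\varphi(y).\]
On the other side of~\eqref{eq:ibp},
\[\sum_e(\beta_\eu\,\omega_e-\beta_e)f(\eo)=\sum_{y\in\Lambda}\dv_\Lambda\beta(y)f(y)-\sum_{y\in\Lambda}\beta_y\varphi(y)-\sum_{\eo\notin\Lambda}\beta_ef(\eo).\]
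Substituting these two expressions in~\eqref{eq:ibp} proves (a) and (b).
\end{proof}

For the weights $\alpha$, the total weight entering any site is $\Sigma$. So $\dv_\Lambda\alpha(y)\geq0$ is the weight of the edges that enter $y$ from outside $\Lambda$. Define
\[\pi_\Lambda(x)=\sum_{y\in\Lambda}\dv_\Lambda\alpha(y)\,G_\Lambda(y,x).\]
Whenever $\bE G_\Lambda(x,x)<\infty$, Lemma~\ref{lem:ibp}(a) reads
\begin{equation}\label{eq:pi}
\bE[\pi_\Lambda(x)F]=\bE\Big[\big(\Sigma-1+G_\Lambda(x,x)\big)F+\sum_eG_\Lambda(\eo,x)\,\partial_eF\Big].
\end{equation}

\subsection{The invariant measure}

Assume $g<\infty$, and set $Z=\Sigma-1+g$. Write $Q(F)$ for the right-hand side of~\eqref{eq:Q}, and let $\Lambda$ increase to $\Z^d$ along cubes. Since $G_\Lambda(y,x)\le G(x,x)$, dominated convergence in~\eqref{eq:pi} gives
\begin{equation}\label{eq:conv}
\bE[\pi_\Lambda(x)\,F\circ\tau_x]\longrightarrow Z\,Q(F)
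\end{equation}
for each site $x$ and each test function $F$.

We claim that the variables $\pi=\pi_\Lambda(0)$ are uniformly integrable. Given $K>0$, choose a smooth non-decreasing function $\Phi$ that equals $0$ on $[0,K]$ and $1$ on $[2K,\infty)$, with $t\Phi'(t)\le4$. By the last part of Lemma~\ref{lem:ibp}, $F=\Phi(\pi)$ is regular, and $D_f\pi\le2G(0,0)\pi$ for $f=G_\Lambda(\cdot,0)$. Thus~\eqref{eq:pi} gives
\[\bE[\pi;\,\pi\ge2K]\le\bE[\Sigma+9G(0,0);\,\pi\ge K].\]
Taking $F=1$ in~\eqref{eq:pi} shows that $\bP(\pi\ge K)\le Z/K$. The right-hand side above therefore tends to $0$ as $K\to\infty$, uniformly in $\Lambda$, which proves the claim.

Along a subsequence, $\pi_\Lambda(0)/Z$ then converges weakly in $L^1(\bP)$. By~\eqref{eq:conv}, the limit is the density of a probability measure $\bQ$ that satisfies~\eqref{eq:Q}.

When $\Lambda$ contains $0$ and its neighbours, we have $\pi_\Lambda(0)=\sum_{\ve}\pi_\Lambda(-\ve)\,\omega_{(-\ve,0)}$. Multiply by a test function $F$, take expectations, and apply~\eqref{eq:conv} at the sites $0$ and $-\ve$. This gives
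\[Q(F)=\sum_{\ve\in\V}Q\big(\omega_{(0,\ve)}\,F\circ\tau_\ve\big).\]
So $\bQ$ is invariant, and Theorem~\ref{thm:measure} is proved.

\subsection{The speed when $g<\infty$}

Apply~\eqref{eq:Q} to $F=\omega_{(0,\ve)}$. For this function,
\[\sum_eG(\eo,0)\,\partial_eF=\omega_{(0,\ve)}\big(G(\ve,0)-G(0,0)+1\big).\]
The terms containing $G(0,0)-1$ cancel, and $\Sigma\,\bE[\omega_{(0,\ve)}]=\alpha_\ve$. Hence
\begin{equation}\label{eq:flow}
Z\int\omega_{(0,\ve)}\,d\bQ=\alpha_\ve+\bE\big[\omega_{(0,\ve)}G(\ve,0)\big]=\alpha_\ve+\sum_{n\ge1}P_0(X_1=\ve,\,X_n=0).
\end{equation}
The annealed probability of a closed path is unchanged by a cyclic permutation of its steps. Therefore
\[E_0[X_1;\,X_n=0]=\tfrac1nE_0[X_n;\,X_n=0]=0.\]
Multiply~\eqref{eq:flow} by $\ve$ and sum over $\ve$; the series converge absolutely because $g<\infty$. We obtain
\[\int E_0^\omega[X_1]\,d\bQ=\frac1Z\sum_{\ve\in\V}\alpha_\ve\,\ve.\]
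By invariance of $\bQ$, the left-hand side equals $\int E_0^\omega[X_n/n]\,d\bQ$ for every $n$. This tends to $v$, by (A) and $\bQ\ll\bP$. Formula~\eqref{eq:speed} follows.

\subsection{The speed when $g=\infty$}

We must show that $v\ne0$ implies $g<\infty$. We begin with two facts about excursions.

Let $\ell\in\{-1,0,1\}^d$ be such that $X_n\cdot\ell\to+\infty$ a.s., and call $x\cdot\ell$ the \emph{level} of $x$. Let $D$ be the event that the level never becomes negative. The \emph{upper excursion} is the path from $0$ strictly before its first negative level; it is infinite on $D$. The \emph{lower excursion} is the path from $0$ strictly before its first positive level; it is a.s.\ finite.

For $L\geq1$, let $t_L^+$ (resp.\ $t_L^-$) be the time that the upper (resp.\ lower) excursion spends in $\{|x\cdot\ell|<L\}$. Let $r_L^\pm$ be the number of sites it visits in that set. Put $a^\pm=\sum_{\ve\cdot\ell=\pm1}\alpha_\ve$.

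\begin{lemme}\label{lem:exc}
{\rm(a)} We have $a^-E_0[t_L^-]=a^+E_0[t_L^+;D^c]$, and the same holds with $r$ in place of $t$.

{\rm(b)} Let $\xi\ge0$ be a function of the upper excursion. Let $\xi_k$ be its value for the walk restarted, and recentred, at the first visit to level $k$. If $\limsup_N\frac1N\sum_{k=0}^{N-1}\xi_k\le K$ a.s.\ for a constant $K$, then $E_0[\xi]\le K$.
\end{lemme}

\begin{proof}
(a) This is a variant of the time reversal of~\cite{Sa11,SaTo11}. Complete a finite excursion with its exit step and with an initial step $\ve$ that enters its half-space. Give the resulting path a mass equal to $\alpha_\ve$ times the probability of the excursion and its exit step. This mass is the product~\eqref{eq:path}, with the numerator taken over all edges of the completed path and the denominator over the sites of the half-space.

Now list the steps in the opposite order. Up to a translation, this maps each site $x$ to $-x$ and each edge $(x,y)$ to $(-y,-x)$, which has the same weight. So it is a bijection between completed lower excursions and completed finite upper excursions. It preserves the mass, the time spent at each depth, and the number of sites visited at each depth. Summing over paths gives (a).

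(b) When level $k$ is first reached, no step has been taken from a site of level at least $k$. So $\xi_k$ has the law of $\xi$. Apply the reverse Fatou lemma to the bounded variables $\frac1N\sum_{k<N}(\xi_k\wedge M)$, and then let $M\to\infty$.
\end{proof}

Assume $v\ne0$, say $v\cdot\ve_1>0$. Take $\ell_1=\ve_1$ and $\ell_i=\ve_1\pm\ve_i$ for $i\geq2$, with signs chosen so that $v\cdot\ell_i>0$.

Fix $\ell=\ell_i$ and take $\xi=t_L^+$ in Lemma~\ref{lem:exc}(b). Each instant is counted in at most $L$ of the variables $\xi_k$. By (A), the total time spent at levels in $[0,N+L)$ is a.s.\ equivalent to $N/(v\cdot\ell)$ as $N\to\infty$. Hence $E_0[t_L^+]\le L/(v\cdot\ell)$. Together with Lemma~\ref{lem:exc}(a), this gives $E_0[t_L^\pm]\le CL$, with $C$ independent of $L$.

Let $\Lambda=\{x:0\le x\cdot\ell_i<L\text{ for all }i\}$, which has $L^d$ sites. If $\dv_\Lambda\alpha(y)>0$, then $y\cdot\ell_i\in\{0,L-1\}$ for some $i$. There are $O(L^{d-1})$ such sites $y$, and each of them satisfies $E_y[T_\Lambda]\le CL$.

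Since $v\ne0$, (B) gives $\kappa>1$ and $\bE G_\Lambda(x,x)<\infty$. We may therefore sum~\eqref{eq:pi}, with $F=1$, over $x\in\Lambda$:
\[\sum_{x\in\Lambda}\big(\Sigma-1+\bE G_\Lambda(x,x)\big)=\sum_{y\in\Lambda}\dv_\Lambda\alpha(y)\,E_y[T_\Lambda]\le C'L^d.\]
For any finite set $B$ containing $0$, the proportion of sites $x\in\Lambda$ with $x+B\subset\Lambda$ tends to $1$ as $L\to\infty$. Thus $\bE G_B(0,0)\le C'+1$ for all such $B$, and $g<\infty$ by monotone convergence. This completes the proof of Theorem~\ref{thm:speed}.

\section{Proof of Theorem~\ref{thm:response}: Linear response}

Let $d\ge3$ and $u(y)=P_y^\omega(H_0<\infty)$. We first show that $u$ is unlikely to be large on a large set. The idea of adding a flow of finite energy to the weights comes from~\cite{Sa11}.

\subsection{Hitting the origin from a large set}

\begin{lemme}\label{lem:plant}
For each $a>0$ there are constants $c,C>0$, depending only on $a$ and $d$, with the following property. Let $\beta_e\ge a$ be weights on the edges of $\Z^d$, and let $\dv\beta$ be the outgoing weight minus the incoming weight. Assume that
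\[da+\sum_{\eo=0}\beta_e+\sum_{y\ne0}(\dv\beta(y))_-\le b.\]
Let $A\subset\Z^d\setminus\{0\}$ have $R\geq1$ elements, and set $\gamma_R=cR^{1/6}$. Then for all $t\in(0,1)$ and all integers $k\ge1$,
\[\bP^{(\beta)}(u>t\text{ on }A)\le C\Big(t^{-k}\,\frac{(b)_k}{(\gamma_R)_k}\Big)^{1/2}.\]
\end{lemme}

\begin{proof}
Let $m$ be the uniform probability measure on $A$. Let $\phi$ be its potential for the simple random walk, normalized so that $\sum_\ve(\phi(y)-\phi(y+\ve))=m(y)$. The flow $\theta_e=(\phi(\eu)-\phi(\eo))_+$ has divergence $m$. The bound $C(1+\|x\|)^{2-d}$ on the Green function of the simple random walk gives
\[\sum_e\theta_e^2=\sum_ym(y)\phi(y)\le CR^{2/d-1}\le CR^{-1/3}.\]
Choose $c$ so that $\gamma=\gamma_R$ satisfies $\gamma^2\sum_e\theta_e^2\le a^2/4$. In particular $\gamma\theta_e\le a/2$ for all $e$. Put $\beta'=\beta+\gamma\theta$.

Let $\Lambda=[-n,n]^d\setminus\{0\}$, with $n$ large enough that $A\subset\Lambda$. Let $f(y)=P^\omega_y(X_{T_\Lambda}=0)$ and $U=\sum_y m(y)f(y)$. Since $\dv_\Lambda\beta'\ge\dv\beta+\gamma m$ and $0\le f\le1$,
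\[\sum_{y\in\Lambda}\dv_\Lambda\beta'(y)f(y)-\sum_{\eo=0}\beta'_e\ge\gamma U-b.\]
By Lemma~\ref{lem:ibp} and Jensen's inequality, $D_fU=\sum_y m(y)f(y)(1-f(y))\le U(1-U)$. So Lemma~\ref{lem:ibp}(b), applied with $F=U^j$ and $j\geq0$, gives
\[\bE^{(\beta')}[U^j(\gamma U-b)]\le j\,\bE^{(\beta')}[U^j(1-U)].\]
In other words, $(\gamma+j)\,\bE^{(\beta')}[U^{j+1}]\le(b+j)\,\bE^{(\beta')}[U^j]$. By induction,
\begin{equation}\label{eq:Uk}
\bE^{(\beta')}[U^k]\le(b)_k/(\gamma)_k.
\end{equation}

It remains to return to the weights $\beta$. For any weights $\beta$, let
\[\mathcal B(\beta)=\prod_{\eu\in\Lambda}\Gamma(\beta_e)\Big/\prod_{y\in\Lambda}\Gamma(\beta_y).\]
On $\Lambda$, the density of $\bP^{(\beta)}$ with respect to $\bP^{(\beta')}$ has second moment
\[\frac{\mathcal B(\beta+\gamma\theta)\,\mathcal B(\beta-\gamma\theta)}{\mathcal B(\beta)^2}\le\exp\Big((\log\Gamma)''(a/2)\,\gamma^2\sum_e\theta_e^2\Big)\le C.\]
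Here the site factors were discarded by convexity of $\log\Gamma$, and the edge factors were bounded using that $(\log\Gamma)''$ is decreasing. The Cauchy--Schwarz inequality, Markov's inequality and~\eqref{eq:Uk} give the claimed bound with $f$ in place of $u$. Finally $f\uparrow u$ as $n\to\infty$.
\end{proof}

\subsection{Continuity of $g$}

Fix $\alpha^0$ with $\kappa(\alpha^0)>1$, and numbers $1<p<s<\kappa(\alpha^0)$. Choose $\varepsilon>0$ such that the weights $\alpha^0_\ve-\varepsilon$ are positive and still have $\kappa>s$. Let $a$ be the smallest of them. All bounds below are uniform over the weights $\alpha$ with $\|\alpha-\alpha^0\|_\infty\le\varepsilon$.

Let $B_R=[-R,R]^d$, $T=T_{B_R}$, $G_R=G_{B_R}(0,0)$ and $\bar u_R=E_0^\omega[u(X_T)]$. The Markov property at time $T$ gives
\begin{equation}\label{eq:split}
G(0,0)=G_R+\bar u_R\,G(0,0).
\end{equation}
If $G(0,0)=\infty$ then $u\equiv1$, so $G(0,0)=G_R/(1-\bar u_R)$ in all cases.

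On $B_R$, the density of $\bP^{(\alpha)}$ is continuous in $\alpha$, and is bounded by a constant $C_R$ times the density of $\bP^{(\alpha^0-\varepsilon)}$. By (B), $\bE[G_R^s]$ is therefore bounded for each fixed $R$, and $\bE[G_R]$ is continuous in $\alpha$.

\paragraph{A uniform moment bound.}
The function $w(y)=1-E_y^\omega[u(X_T)]$ is harmonic in $B_R$. It satisfies $w\ge1-u$, because $u$ is superharmonic. By optional stopping, the connected component of $0$ in $\{w\le w(0)\}$ is not contained in $B_R$. Hence there is a self-avoiding path of $R$ steps from $0$ on which $1-u\le w(0)=1-\bar u_R$.

There are at most $(2d)^R$ such paths. For each of them, apply Lemma~\ref{lem:plant} to the set of its sites other than $0$, with $\beta=\alpha$, $t=1-\delta$ and $k=\lceil1/\delta\rceil$. We may take $b$ independent of $R$ and $\alpha$. For $\delta\le1/2$ we get
\[\bP(1-\bar u_R<\delta)\le C_R\,\delta^{(\gamma_R-b)/2}.\]
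Fix $R$ so large that $(\gamma_R-b)/2>ps/(s-p)$. H\"older's inequality, applied to $G_R/(1-\bar u_R)$, then gives
\begin{equation}\label{eq:moment}
\bE[G(0,0)^p]\le C.
\end{equation}

\paragraph{Returns from far away.}
Now let $R$ vary, and let $t\in(0,1)$. Stop the supermartingale $u(X_n)$ when it first enters $[0,t]$. This shows that
\[\bE[\bar u_R]\le t+P_0\big(u(X_n)>t\text{ for all }n\le T\big).\]

Given the path up to time $T$, the environment is Dirichlet with weights $\beta_e=\alpha_e+N_e$, where $N_e$ is the number of crossings of $e$. These weights have divergence $\delta_0-\delta_{X_T}$. They satisfy the hypothesis of Lemma~\ref{lem:plant} with $b=da+\Sigma+N+1$, where $N$ is the number of returns to $0$ before $T$.

The path contains at least $R$ sites other than $0$. Apply the lemma to $R$ of them, with $k=1$, and average over the path. Since $E_0[N]\le g\le C$ by~\eqref{eq:moment}, we obtain
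\[\bE[\bar u_R]\le t+C(t\gamma_R)^{-1/2}.\]
So $\bE[\bar u_R]\to0$ as $R\to\infty$, uniformly in $\alpha$. By~\eqref{eq:split}, \eqref{eq:moment} and H\"older's inequality,
\[0\le g-\bE[G_R]=\bE[\bar u_R\,G(0,0)]\le C\,\bE[\bar u_R]^{1-1/p}\longrightarrow0\]
uniformly in $\alpha$. Thus $g$ is finite and continuous near $\alpha^0$.

\paragraph{Conclusion.}
By~\eqref{eq:path}, $g$ is a sum of non-negative continuous functions of $\alpha$, so it is lower semicontinuous. It is infinite on $\{\kappa\le1\}$, by (B). Hence $1/(\Sigma-1+g)$ is continuous on all of $(0,\infty)^\V$, and it is positive exactly on $\{\kappa>1\}$. Theorem~\ref{thm:response} now follows from~\eqref{eq:speed}, since $\sum_\ve\alpha^0_\ve\,\ve=0$ for symmetric $\alpha^0$.

\section{Proof of Theorem~\ref{thm:range}: Displacement per visited site}

By a symmetry of the lattice we may assume $\alpha_{\ve_1}>\alpha_{-\ve_1}$. We use the notation of Lemma~\ref{lem:exc} with $\ell=\ve_1$, so that $a^\pm=\alpha_{\pm\ve_1}$. By (C), $a^+P_0(D)=a^+-a^-$, and it is enough to prove that a.s.
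\begin{equation}\label{eq:goal}
\frac{R_n}{X_n\cdot\ve_1}\longrightarrow\frac{c_\alpha}{a^+-a^-}.
\end{equation}
Positivity of $c_\alpha$ then follows from $R_n\ge X_n\cdot\ve_1$.

\subsection{An identity in a slab}

Let $\Lambda$ be finite and $x\in\Lambda$. Apply Lemma~\ref{lem:ibp}(b) to the set $\Lambda\setminus\{x\}$, with $F=1$. Moving the edges issued from $x$ to the right-hand side gives
\begin{equation}\label{eq:hit}
\sum_{y\in\Lambda}\dv_\Lambda\alpha(y)\,P_y(H_x<T_\Lambda)=\sum_{\ve\in\V}\alpha_\ve\,P_{x+\ve}(T_\Lambda<H_x).
\end{equation}

Consider the slab $S=\{0\le x\cdot\ve_1<L\}$. The number of sites visited before $T_S$ has finite mean, uniformly in the starting point. Indeed, each time the sup-norm of the transverse displacement reaches a new maximum, the walk stands on an unvisited line parallel to $\ve_1$. It leaves $S$ along that line with probability at least $(a^+/\Sigma)^L$. So the transverse displacement has an exponential tail.

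Let $s_L^+$ and $s_L^-$ be the number of sites visited before $T_S$, starting from level $0$ and from level $L-1$ respectively. Take $\Lambda=[0,L)\times[0,n)^{d-1}$, sum~\eqref{eq:hit} over $x\in\Lambda$, divide by $n^{d-1}$ and let $n\to\infty$. The lateral faces contribute $O(1/n)$, and we obtain
\begin{equation}\label{eq:slab}
a^+E[s_L^+]+a^-E[s_L^-]=\sum_{j=0}^{L-1}\sum_{\ve\in\V}\alpha_\ve\,P_{j\ve_1+\ve}(T_S<H_{j\ve_1})=(c_\alpha+o(1))L
\end{equation}
as $L\to\infty$.

\subsection{Regeneration}

Call $k$ a regeneration level if the walk never goes below $k$ after first reaching it. We use the renewal structure of~\cite{SzZe99,ZeMe01}. The pieces of path between successive regeneration levels are i.i.d.\ up to translation, and have disjoint ranges. Under $P_0(\,\cdot\mid D)$ the first piece starts at time $0$ and has the same law as the others.

Let $h$ be the height of a piece and $r$ its number of sites. Each level $k\geq0$ is a regeneration level with probability $P_0(D)>0$, so $E[h]<\infty$. By the law of large numbers, $R_n/(X_n\cdot\ve_1)$ converges a.s.\ to $\rho=E[r]/E[h]$, and $s_L^+/L\to\rho$ a.s.\ on $D$.

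Fatou's lemma and~\eqref{eq:slab} show that $\rho<\infty$. Fatou's lemma and Wald's identity then give matching lower and upper bounds:
\[E[s_L^+;D]=(P_0(D)\rho+o(1))L.\]

The other terms in~\eqref{eq:slab} are negligible. To see this, take $\xi=r_L^+\mathbf 1_{D^c}$ in Lemma~\ref{lem:exc}(b). A finite upper excursion above level $k$ lies inside a single piece. Each site of a piece is counted in $\xi_k$ for at most $h\wedge L$ values of $k$. Therefore
\[E_0[r_L^+;D^c]\le\frac{E[r\,(h\wedge L)]}{E[h]}=o(L),\]
by dominated convergence, since $E[r]<\infty$. Now $E[s_L^+;D^c]\le E_0[r_L^+;D^c]$, and Lemma~\ref{lem:exc}(a) gives
\[a^-E[s_L^-]\le a^-E_0[r_L^-]=a^+E_0[r_L^+;D^c].\]
Dividing~\eqref{eq:slab} by $L$ and letting $L\to\infty$, we get $a^+P_0(D)\rho=c_\alpha$. This is~\eqref{eq:goal}.

\begin{thebibliography}{SaTo17}
\bibitem[Bo13]{Bo13} \textsc{Bouchet, \'E.} (2013) Sub-ballistic random walk in Dirichlet environment. \emph{Electron. J. Probab.} 18. arXiv:1205.5709.
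\bibitem[EnSa06]{EnSa06} \textsc{Enriquez, N. and Sabot, C.} (2006) Random walks in a Dirichlet environment. \emph{Electron. J. Probab.} 11, 802--817.
\bibitem[Ko85]{Ko85} \textsc{Kozlov, S. M.} (1985) The method of averaging and walks in inhomogeneous environments. \emph{Russian Math. Surveys} 40, 73--145.
\bibitem[Op26]{Op26} \textsc{OpenAI} (2026) Directional transience implies ballisticity. Preprint, \texttt{github.com/openai/math}.
\bibitem[Sa11]{Sa11} \textsc{Sabot, C.} (2011) Random walks in random Dirichlet environment are transient in dimension $d\ge3$. \emph{Probab. Theory Related Fields} 151, 297--317.
\bibitem[Sa13]{Sa13} \textsc{Sabot, C.} (2013) Random Dirichlet environment viewed from the particle in dimension $d\ge3$. \emph{Ann. Probab.} 41, 722--743.
\bibitem[SaTo11]{SaTo11} \textsc{Sabot, C. and Tournier, L.} (2011) Reversed Dirichlet environment and directional transience of random walks in Dirichlet environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47, 1--8.
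\bibitem[SaTo17]{SaTo17} \textsc{Sabot, C. and Tournier, L.} (2017) Random walks in Dirichlet environment: an overview. \emph{Ann. Fac. Sci. Toulouse Math.} 26, 463--509.
\bibitem[So75]{So75} \textsc{Solomon, F.} (1975) Random walks in a random environment. \emph{Ann. Probab.} 3, 1--31.
\bibitem[SzZe99]{SzZe99} \textsc{Sznitman, A.-S. and Zerner, M.} (1999) A law of large numbers for random walks in random environment. \emph{Ann. Probab.} 27, 1851--1869.
\bibitem[To09]{To09} \textsc{Tournier, L.} (2009) Integrability of exit times and ballisticity for random walks in Dirichlet environment. \emph{Electron. J. Probab.} 14, 431--451.
\bibitem[To15]{To15} \textsc{Tournier, L.} (2015) Asymptotic direction of random walks in Dirichlet environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51. arXiv:1205.6199.
\bibitem[Ze02]{Ze02} \textsc{Zerner, M.} (2002) A non-ballistic law of large numbers for random walks in i.i.d.\ random environment. \emph{Electron. Comm. Probab.} 7, 191--197.
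\bibitem[ZeMe01]{ZeMe01} \textsc{Zerner, M. and Merkl, F.} (2001) A zero-one law for planar random walks in random environment. \emph{Ann. Probab.} 29, 1716--1732.
\end{thebibliography}
\end{document}
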